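\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\LL{{\mathbb L}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cG{{\mathcal G}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fc{{\mathfrak c}}
\def\ee{{\mathbf e}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\title{Discriminant braids and toric minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

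\begin{document}

\begin{abstract}
Horja and Katzarkov related the multiplicities of the discriminants along an edge of the secondary polytope to the $K$--theory of a toric stack. We determine the branches that these multiplicities count. They are indexed by the minimal model program of the stack, which gives all their orders of contact. The braids traced by the branches act on a semiorthogonal decomposition of its derived category as twists by line bundles. The topological type of a general toric slice of the discriminant depends only on the toric data of the wall, while that of the full germ does not.
\end{abstract}

\maketitle

\section{Introduction.}

This note is about the shape of the discriminant of a toric Calabi--Yau stack near a wall of the secondary fan. A theorem of Horja and Katzarkov \cite{HK} relates the number of local branches of the discriminant to toric $K$--theory. We find the branches themselves, and we realize the braids that they trace by mutations in a derived category.

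\medskip

Homological mirror symmetry predicts that loops around the discriminant of a mirror family act on a derived category of coherent sheaves. For the toric Calabi--Yau stacks $X$ defined by a configuration $A\subset N=\ZZ^d$, the discriminant is cut out by the principal $A$-determinant $E_A$ of \cite{GKZ}. Its factors $\Delta_\Gamma$ are indexed by the faces $\Gamma$ of $Q={\rm conv}(A)$. Aspinwall, Plesser and Wang \cite{APW} proposed that each factor comes with a category $D_\Gamma$ and a spherical functor $D_\Gamma\to D^b(X)$.

An edge $F$ of the secondary polytope determines a circuit $I\subset A$, a toric stack $Z_F$ with a wall monodromy functor $D^b(Z_F)\to D^b(X)$, and a multiplicity $n_{\Gamma,F}$ for each $\Delta_\Gamma$. The main theorem of \cite{HK} is the equality
\begin{equation}\label{eq:hk}
\rk K_0(Z_F)=\sum_\Gamma n_{\Gamma,F}\cdot\rk K_0(D_\Gamma).
\end{equation}
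Huang and Zhou \cite{HZ} used it to prove a conjecture of Kite and Segal \cite{KS}, which extends one of Halpern-Leistner and Shipman \cite{HLS}: the toric minimal model program decomposes $D^b(Z_F)$ into $n_{\Gamma,F}$ copies of each $D_\Gamma$.

\medskip

These results compare two counts. They do not pair the branches with the components, and they do not say how the branches meet. Near the wall there are coordinates $(s,q)$, with $s$ along the toric curve of $F$ and $q$ transversal to it. In these coordinates $\Delta_\Gamma$ is a unit times a monic polynomial $H_\Gamma(s,q)$ of degree $n_{\Gamma,F}$ in $s$.

A generic point $\psi$ of the wall polarizes $Z_F$, and we run the minimal model program with scaling of $\psi$. At each transition time it splits off several copies of the derived category of a smaller stack, and we continue the program on each copy. The outcome is a rooted tree, with one node ``of type $\Gamma$'' for each copy of $D_\Gamma$. The wall is divided into finitely many cones $\tau$ on which the tree is constant. Each of them defines a region $U_\tau$ of small parameters $q$. The main results are the following two theorems.

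\medskip

{\bf Theorem \ref{thm:main}.} {\it There are convergent fractional power series $s_\fa(q)$, indexed by the nodes of the tree, such that over $U_\tau$
$$H_\Gamma(s,q)=\prod_{\fa\text{ of type }\Gamma}\big(s-s_\fa(q)\big).$$
Each difference $s_\fa-s_\fb$ is a unit times a monomial $q^{\mu_{\fa\fb}}$, where $\psi(\mu_{\fa\fb})$ is the time at which the program separates $\fa$ from $\fb$.}

\medskip

{\bf Theorem \ref{thm:braid}.} {\it The category $D^b(Z_F)$ has a semiorthogonal decomposition indexed by the roots of the $H_\Gamma$, with a copy of $D_\Gamma$ at each root of $H_\Gamma$. For every $\chi\in\pi_1(U_\tau)$, mutation by the braid that the roots trace along $\chi$ is the tensor product with the line bundle $\cO(\chi)$.}

\medskip

Thus (\ref{eq:hk}) is one of a family of equalities. Let $Z_F(\theta)$ be the model reached at time $\theta\geq0$. Let $n_{\Gamma,F}(\theta)$ be the number of roots of $H_\Gamma(s,ct^\psi)$ of order greater than $\theta$ in $t$. Then
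$$\rk K_0(Z_F(\theta))=\sum_\Gamma n_{\Gamma,F}(\theta)\cdot\rk K_0(D_\Gamma),$$
and (\ref{eq:hk}) is the case $\theta=0$. The same holds for every cluster of roots (Corollary \ref{cor:rank}). We also obtain the topological type of the general slice $q=ct^\psi$, for every integral $\psi$ inside the wall (Corollary \ref{cor:slice}). It depends only on $\psi$ and on the image of $A$ in $N/\ZZ I$.

One might hope that the whole germ of the discriminant is determined by the wall and by this quotient configuration. Example \ref{ex:sharp} shows that this is false, even topologically. The germ is the locus of critical values of an explicit deformation of the Landau--Ginzburg potential of $Z_F$ (Theorem \ref{thm:germ}), and the deformation cannot be discarded.

\medskip

Several of our tools come from earlier work. The decompositions are those of Kawamata \cite{Kaw}, Ballard, Favero and Katzarkov \cite{BFK} and Halpern-Leistner \cite{HL}, iterated as in \cite{KS}. The branches are found from the Horn uniformization of Kapranov \cite{Kap}. The chains that index them are of the kind used by Dickenstein, Feichtner and Sturmfels \cite{DFS} to compute tropical discriminants. Equality (\ref{eq:hk}) is needed to show that no branch has been missed. The theorem of \cite{HZ} is not used, and it follows by comparing degrees.

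For Landau--Ginzburg potentials, circles of critical values were related to the steps of the minimal model program by Diemer, Katzarkov and Kerr \cite{DKK}, Gonz\'alez and Woodward \cite{GW} and Iritani \cite{Ir}. Our paths in Section \ref{sec:braid} are a nested form of the ``radar screens'' of \cite{DKK}. Hanlon \cite{Han} identified the monodromy of Fukaya--Seidel categories with twists by line bundles, which makes a statement like Theorem \ref{thm:braid} natural to expect. Our proof does not use mirror symmetry. Torus links at a wall were computed in examples by Aspinwall, Horja and Karp \cite{AHK} and by Lin and Romo \cite{LR}.

\medskip

We prove the braid statement over the regions $U_\tau$ only, and we make no comparison with the monodromy of the GKZ system.

\section{Review of toric stacks and $A$-discriminants}

\subsection{Toric Geometry}\label{sec:toric}
We assume that $A=\{v_1,\dots,v_n\}$ generates $N$ and that some linear function $N\to\ZZ$ equals $1$ on $A$. Subsets of $A$ are identified with sets of indices, and a face $\Gamma$ of $Q$ with $A\cap\Gamma$. Let $L\subset\ZZ^A$ be the lattice of relations and $w_j\in L^\vee$ the $j$-th coordinate, so that $\sum_jw_j=0$. For $B\subset A$ put
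$$L_B=L\cap\ZZ^B,\qquad \Lambda_B=L_B^\perp\subset L^\vee,\qquad \kappa_B=\sum_{j\notin B}w_j\in\Lambda_B .$$
The torus with character lattice $\Lambda_B$ acts on $\CC^{A\setminus B}$ with the weights $w_j$, $j\notin B$. They span $\Lambda_{B,\RR}=\Lambda_B\otimes\RR$.

For $\xi\in\Lambda_{B,\RR}$, a point is semistable if $\xi$ lies in the cone of the weights of its non-zero coordinates. Let $Z(B,\xi)$ be the quotient stack of the semistable locus. Each $\chi\in\Lambda_B$ gives a line bundle $\cO(\chi)$ on it. We call $\xi$ \emph{regular} if it lies in no cone of weights of positive codimension. In that case $Z(B,\xi)$ is empty or a smooth toric Deligne--Mumford stack with a stacky fan in $N/\ZZ B$. It is proper over an affine variety, and its canonical bundle is $\cO(-\kappa_B)$.

Call $B$ \emph{cyclic} if it is a union of circuits. For cyclic sets, write $B\prec B'$ if $B\subset B'$ and $L_{B'}/L_B\cong\ZZ$. A generator $\lambda$ then has $\lambda_j\neq0$ for all $j\in B'\setminus B$. The hyperplanes of $\Lambda_{B,\RR}$ spanned by weights are exactly the $\Lambda_{B',\RR}$ with $B\prec B'$.

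By Gale duality, $B$ is a face if and only if the weights $w_j$, $j\notin B$, satisfy a relation with all coefficients positive. It is equivalent to ask that their cone be all of $\Lambda_{B,\RR}$, or that it contain $-\kappa_B$. For a face $\Gamma$ we set $D_\Gamma=D^b(Z(\Gamma,\xi))$, where $\xi$ lies in a chamber whose closure contains $-\kappa_\Gamma$. Such chambers triangulate the bounded faces of the convex hull of the non-zero elements of $\ZZ_{\geq0}A$ modulo $\RR\Gamma$. They are joined by crepant walls, so they give equivalent categories. This is the category of \cite{HK,KS,HZ}, and $\rk K_0(D_\Gamma)>0$ is the exponent of $\Delta_\Gamma$ in $E_A$ \cite[Proposition 3.3]{HK}.

\subsection{Wall Crossing and Mutations}\label{sec:wall}
Let $B\prec B'$, and let $\lambda$ generate $L_{B'}/L_B$, with $k=\kappa_B(\lambda)>0$. Let $\xi\in\Lambda_{B',\RR}$ lie on no other hyperplane of $\Lambda_{B,\RR}$ spanned by weights. For small $\epsilon>0$ put
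$$Z_\pm=Z(B,\xi\pm\epsilon\kappa_B),\qquad Z'=Z(B',\xi).$$
If $Z'$ is empty, then $Z_+=Z_-$. Assume that it is not.

The stacks $Z_\pm$ are open in the Artin stack $Z(B,\xi)$. The complement of $Z_-$ is the substack where the coordinates with $\lambda_j<0$ vanish, and it projects to $Z'$. For $\chi\in\Lambda_B$, let $\Phi_\chi:D^b(Z')\to D^b(Z(B,\xi))$ be the pull-back to this substack, followed by the push-forward and by $\otimes\,\cO(\chi)$. Its image $\cC_w$ depends only on $w=\chi(\lambda)$. Let $\cG_{[w,w']}$ consist of the complexes whose derived restriction to the fixed locus of $\lambda$ has weights in $[w,w']$. Put $\cG_w=\cG_{[w+1,w+\eta]}$, where $\eta=\sum_{j\notin B}\max(0,-\lambda_j)$.

\begin{proposition}[\cite{BFK,HL}; see {\cite[\S2]{HLS}}]\label{prop:window}
The functors $\Phi_\chi$ are fully faithful. Restriction to $Z_-$ is an equivalence on $\cG_w$ and is zero on $\cC_w$. Restriction to $Z_+$ is an equivalence on $\cG_{[w-k+1,w+\eta]}$, and it gives a semiorthogonal decomposition
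\begin{equation}\label{eq:sod}
D^b(Z_+)=\langle\cC_{w-k+1},\dots,\cC_w,\cG_w\rangle .
\end{equation}
\end{proposition}

We write $\LL_\cA$ for the left mutation through an admissible subcategory $\cA$, so that $\langle\cA,\cB\rangle=\langle\LL_\cA\cB,\cA\rangle$. The next lemma is a relative form of standard facts about Serre functors \cite{BK}.

\begin{lemma}\label{lem:serre}
Let $Z$ and $Z'$ be stacks of the form $Z(B,\xi)$ with $\xi$ regular.

$1)$ If $\cA\subset D^b(Z)$ is admissible, then $\cA^\perp={}^\perp\!\cA\otimes\omega_Z$, and both orthogonals are admissible. If all components but one of a semiorthogonal decomposition of $D^b(Z)$ are admissible, so is the remaining one.

$2)$ Let $D^b(Z)=\langle\cA,\Phi D^b(Z')\rangle$, with $\cA$ admissible and $\Phi$ fully faithful. For each component $\cB$ of a decomposition of $D^b(Z')$ into admissible subcategories,
$$\LL_\cA\Phi(\cB)=\Phi(\cB\otimes\omega_{Z'}^{-1})\otimes\omega_Z .$$
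\end{lemma}

\begin{proof}
$1)$ By Grothendieck duality \cite{Ni}, the complexes $R\Hom(E,E')$ and $R\Hom(E',E\otimes\omega_Z[\dim Z])$ are dual with respect to the dualizing complex of the affine base. So they vanish together, and this gives the equality. One orthogonal is left admissible, the other is right admissible, and they differ by an autoequivalence. Hence both are admissible.

It follows that an admissible first component can be moved to the last place, after tensoring it with $\omega_Z^{-1}$. In this way we bring the remaining component to the first place. There it is the orthogonal of an admissible subcategory.

$2)$ A decomposition is determined by its initial segments, so we may assume that $D^b(Z')=\langle\cB,\cB'\rangle$. Applying $1)$ to $Z'$ and then to $Z$ gives
$$D^b(Z)=\langle\cA,\Phi\cB',\Phi(\cB\otimes\omega_{Z'}^{-1})\rangle=\langle\Phi(\cB\otimes\omega_{Z'}^{-1})\otimes\omega_Z,\cA,\Phi\cB'\rangle .$$
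Compare this with $D^b(Z)=\langle\LL_\cA\Phi\cB,\cA,\Phi\cB'\rangle$.
\end{proof}

On $Z_+$, the functor $\Phi_\chi$ is the pull-back to a weighted projective bundle followed by the push-forward along a closed embedding of smooth stacks. It therefore has both adjoints. By the lemma, all components of (\ref{eq:sod}) are admissible, and mutations preserve this property. From now on all decompositions have admissible components.

\subsection{Principal $A$-Determinants}
For a face $\Gamma$, let $\nabla_\Gamma\subset(\CC^\times)^A$ be the closure of the set of $a$ for which $\sum_{j\in\Gamma}a_jy^{v_j}$ has a critical point $y\in\Hom(N,\CC^\times)$. It is empty or irreducible of positive codimension. If it is a hypersurface, $\Delta_\Gamma$ is its irreducible equation. Otherwise $\Delta_\Gamma$ is a unit on the torus. The substitution $\sigma_j=a_jy^{v_j}$ gives the Horn uniformization \cite{Kap}. If $\sigma\in L_\Gamma\otimes\CC$ has $\sigma_j\neq0$ for all $j\in\Gamma$, then
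\begin{equation}\label{eq:horn}
a^m=\sigma^m\ \text{ for all }m\in L_\Gamma\quad\Longrightarrow\quad a\in\nabla_\Gamma .
\end{equation}

The Newton polytope of $E_A=\prod_\Gamma\Delta_\Gamma^{\rk K_0(D_\Gamma)}$ is the secondary polytope \cite[Chapter 10]{GKZ}. Fix an edge $F$, with circuit $I$ and $L_I=\ZZ l$. The \emph{wall} $W$ is the inner normal cone of $F$, and it spans $\Lambda_{I,\RR}$. The points $\psi$ of its relative interior $W^\circ$ are regular, and $Z_F=Z(I,\psi)$ is the stack of \cite[Definition 3.4]{HK}.

Choose a splitting $L=\ZZ l\oplus L'$. We identify $\Lambda_I$ with the dual of $L'$ and write $L'_B=L'\cap L_B$. Let $T=\Hom(L',\CC^\times)$, and let $o$ be the fixed point of the toric variety $\overline T={\rm Spec}\,\CC[W^\vee\cap L']$. We use the coordinates $s\in\CC$ and $q\in T$ given by
$$a^l=l^le^{-s},\qquad a^m=q^m\quad(m\in L'),\qquad\text{where }\ l^m=\prod_{j\in I}l_j^{m_j}.$$
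After division by a monomial, $\Delta_\Gamma$ is holomorphic on $\CC\times\overline T$. Its restriction to $q=o$ is a unit times $(a^l-l^l)^{n_{\Gamma,F}}$, by \cite[Definition 3.8]{HK}. With these definitions, (\ref{eq:hk}) is \cite[Theorem 3.7]{HK}.

By Weierstrass preparation, near the point $(0,o)$ we have
$$\Delta_\Gamma={\rm unit}\cdot H_\Gamma(s,q),$$
where $H_\Gamma$ is a monic polynomial in $s$ and $H_\Gamma(s,o)=s^{n_{\Gamma,F}}$.

\section{K-theory and discriminant branches}

We first describe the tree, then attach a series to each node, and then compare the two counts.

\begin{definition}
A \emph{chain} $C$ of length $r\geq0$ is a sequence of cyclic sets $I=B_0\prec B_1\prec\dots\prec B_r$ such that, for $1\leq i\leq r$, the form
$$\beta_i=\kappa_{B_{i-1}}-\kappa_{B_i}=\sum_{j\in B_i\setminus B_{i-1}}w_j$$
does not vanish on $L_{B_i}$.
\end{definition}

Choose $\lambda_i\in L'_{B_i}$ generating $L_{B_i}/L_{B_{i-1}}$, with $k_i=\beta_i(\lambda_i)>0$. We make this choice once for each pair $B_{i-1}\prec B_i$, and we put $\lambda_0=l$ and $B_{-1}=\emptyset$. Since $\beta_{i'}(\lambda_i)=0$ for $i'>i$, the forms $\beta_1,\dots,\beta_r$ are coordinates on $L'_{B_r}\otimes\QQ$. Let $\mu_1,\dots,\mu_r$ be the dual basis, and let $\mu_0=0$. Then
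\begin{equation}\label{eq:mu}
\mu_i\in\lambda_i/k_i+L'_{B_{i-1}}\otimes\QQ ,
\end{equation}
and $\mu_i$ depends only on $B_0,\dots,B_i$. For $\psi\in\Lambda_{I,\RR}$ put
$$\mu_C=\mu_r,\qquad\theta_C=\psi(\mu_C),\qquad\psi_C=\psi-\sum_{i=1}^r\psi(\mu_i-\mu_{i-1})\,\kappa_{B_{i-1}} .$$
We call $\mu_C$ the \emph{exponent} and $\theta_C$ the \emph{time} of $C$. On $L_{B_r}$ we have $\psi_C=\psi-\sum_i\psi(\mu_i)\beta_i=0$, so $\psi_C\in\Lambda_{B_r,\RR}$.

Consider the following conditions on $\psi$, for all chains $C$:
\begin{itemize}
\item $\psi_C\in\Lambda_{B',\RR}$ for some $B'\succ B_r$;
\item $\theta_{C'}=\theta_{C''}$ for two different one-step extensions $C',C''$ of $C$.
\end{itemize}
By (\ref{eq:mu}), they define finitely many proper rational hyperplanes. These cut $W$ into closed cones of full dimension, which we call \emph{sectors}. Fix a sector $\tau$ and a point $\psi$ of its interior. We order exponents by the values of $\psi$. The comparisons made below depend only on $\tau$.

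\begin{definition}
A chain is \emph{increasing} if $0<\mu_1<\dots<\mu_r$. A \emph{node} is an increasing chain together with a solution $(\rho_1,\dots,\rho_r)\in(\CC^\times)^r$ of
\begin{equation}\label{eq:mark}
c_C(m)\prod_{i=1}^r\rho_i^{\beta_i(m)}=1\quad(m\in L'_{B_r}),\qquad c_C(m)=\prod_{i=0}^r\ \prod_{j\in B_i\setminus B_{i-1}}\lambda_{i,j}^{m_j}.
\end{equation}
The chain and its nodes have \emph{type} $\Gamma$ if $B_r$ is the face $\Gamma$.
\end{definition}

Take $m=\lambda_1,\dots,\lambda_r$ in (\ref{eq:mark}). We see that a node truncates to a node, and that the last equation prescribes $\rho_r^{k_r}$ in terms of $\rho_1,\dots,\rho_{r-1}$. So the nodes form a rooted tree. A node of length $r-1$ has $k_r$ children for each increasing one-step extension of its chain.

For an increasing chain $C$ and $\theta\geq\theta_C$, put
$$Z_C(\theta)=Z\big(B_r,\ \psi_C-(\theta+\epsilon-\theta_C)\kappa_{B_r}\big),\qquad 0<\epsilon\ll1 .$$
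For $r=0$, these are the models $Z_F(\theta)$ of the minimal model program of $Z_F$ with scaling of $\psi$. For a node $\fc$ with chain $C$, the \emph{cluster} $K(\fc,\theta)$ consists of $\fc$, its children of time greater than $\theta$, and all descendants of these children. The following is the algorithm of \cite{KS}, run along straight lines.

\begin{proposition}\label{prop:mmp}
The category $D^b(Z_C(\theta))$ has a semiorthogonal decomposition consisting of one copy of $D_\Gamma$ for each node of type $\Gamma$ in $K(\fc,\theta)$, for all $\Gamma$.
\end{proposition}

\begin{proof}
By the choice of $\psi$, the ray $\psi_C-(\theta-\theta_C)\kappa_{B_r}$ starts on no hyperplane spanned by weights. It meets such hyperplanes one at a time. The crossings occur at the times $\theta_{C'}$ and at the points $\psi_{C'}$, where $C'$ runs over the increasing one-step extensions of $C$. At each crossing, Proposition \ref{prop:window} splits off $k_{r+1}$ copies of $D^b(Z_{C'}(\theta_{C'}))$, which may be zero. By Section \ref{sec:toric}, for $\theta\gg0$ the category is $D_\Gamma$ if $B_r$ is a face $\Gamma$, and is zero otherwise. The claim follows by descending induction on $r$ and $\theta$.
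\end{proof}

\begin{proposition}\label{prop:series}
There are convergent power series $S_C(p_1,\dots,p_r)$, one for each chain, with the following properties.

$1)$ $S_C=0$ if $r=0$. If $r>0$ and $C^-$ is $C$ without its last term, then
$$S_C-S_{C^-}=k_r\,p_1\cdots p_r\,g_C(p),\qquad g_C(0)=1 .$$

$2)$ For small $p\in(\CC^\times)^r$ there is a $\sigma\in L_{B_r}\otimes\CC$ with support $B_r$, tending to $l$ as $p\to0$, such that
$$\sigma^l=l^le^{-S_C(p)},\qquad\sigma^m=c_C(m)\prod_{i=1}^r(p_1\cdots p_i)^{\beta_i(m)}\quad(m\in L'_{B_r}).$$
\end{proposition}

\begin{proof}
For small $y\in\CC^r$, put $u_0=1$, $u_i=y_1\cdots y_i$ and $\sigma=\sum_{i=0}^ru_i\lambda_i$. For $j\in B_i\setminus B_{i-1}$ we have
$$\sigma_j=u_i\lambda_{i,j}e^{\varepsilon_j},\qquad\varepsilon_j=\log\Big(1+\sum_{i'>i}y_{i+1}\cdots y_{i'}\frac{\lambda_{i',j}}{\lambda_{i,j}}\Big).$$
The functions $\varepsilon_j$ are holomorphic and vanish at $y=0$. Write $\varepsilon(m)=\sum_jm_j\varepsilon_j$ and define
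$$p_i=y_i\,e^{\varepsilon(\mu_i-\mu_{i-1})},\qquad S_C=-\varepsilon(l).$$
The $p_i$ are local coordinates at $0$, and $p_1\cdots p_i=u_ie^{\varepsilon(\mu_i)}$. Every $m\in L'_{B_r}$ equals $\sum_i\beta_i(m)\mu_i$. Hence
$$\sigma^m=c_C(m)\,e^{\varepsilon(m)}\prod_iu_i^{\beta_i(m)}=c_C(m)\prod_i(p_1\cdots p_i)^{\beta_i(m)} .$$
Also $\sigma^l=l^le^{\varepsilon(l)}$. This proves $2)$.

The form $\sum_jm_j\,d\log\sigma_j$ is linear in $m\in L_{B_r}\otimes\CC$, and $2)$ computes it on $l$ and on $L'_{B_r}$. At $m=\sigma$ it equals $d\sum_j\sigma_j=0$. Therefore
$$dS_C=\sum_{i=1}^r\beta_i(\sigma)\,d\log(p_1\cdots p_i).$$
The coefficient of $d\log p_r$ is $\beta_r(\sigma)=k_ru_r$, so
$$\partial S_C/\partial p_r=k_r\,p_1\cdots p_{r-1}\,e^{-\varepsilon(\mu_r)} .$$
On $p_r=0$, that is $y_r=0$, the construction reduces to the one for $C^-$. Integration in $p_r$ gives $1)$.
\end{proof}

Let $U_\tau\subset T$ be defined by $|q^m|<\epsilon$, where $m$ runs over a finite set of non-zero generators of $\tau^\vee\cap L'$. The number $\epsilon$ will be taken sufficiently small. The region $U_\tau$ is the product of a convex set and the compact torus, so $\pi_1(U_\tau)=\Lambda_I$. Since $\tau\subset W$, it lies in any given neighborhood of $o$ for small $\epsilon$. We work on its universal cover, where the fractional monomials $q^\mu$ are defined. We write $o(1)$ for a convergent series in monomials $q^\mu$ with $0\neq\mu\in\tau^\vee$ and bounded denominators. Such a series tends to zero uniformly with $\epsilon$.

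For a node $\fa=(C,\rho)$ define $s_\fa(q)=S_C(p)$, where $p$ is given by
$$p_1\cdots p_i=\rho_iq^{\mu_i}\qquad(1\leq i\leq r).$$
This makes sense because $C$ is increasing, so that $p_i=o(1)$. If $C_i$ denotes the truncation of length $i$, then
\begin{equation}\label{eq:epi}
s_\fa(q)=\sum_{i=1}^rk_i\rho_i\,q^{\mu_i}\,g_{C_i}(p_1,\dots,p_i),\qquad g_{C_i}=1+o(1).
\end{equation}
The $i$-th term depends only on the ancestor of $\fa$ of length $i$.

Let $\fa\neq\fb$ be nodes. Their last common ancestor, which may be one of them, has one or two children on the paths to $\fa$ and $\fb$. Let $\mu_{\fa\fb}$ be the least exponent of these children.

\begin{theorem}\label{thm:main}
For every edge $F$, sector $\tau$ and face $\Gamma$, we have over $U_\tau$
$$H_\Gamma(s,q)=\prod_{\fa\text{ of type }\Gamma}\big(s-s_\fa(q)\big).$$
For any two different nodes there is a constant $c_{\fa\fb}\neq0$ such that
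\begin{equation}\label{eq:diff}
s_\fa-s_\fb=c_{\fa\fb}\,q^{\mu_{\fa\fb}}\,(1+o(1)).
\end{equation}
\end{theorem}

\begin{proof}
Let $\fc$ be the last common ancestor of $\fa$ and $\fb$. If $\fa\neq\fc$, then (\ref{eq:epi}) gives $s_\fa-s_\fc=k\rho\,q^\mu(1+o(1))$, where $k,\rho,\mu$ belong to the child of $\fc$ leading to $\fa$. The same holds for $\fb$. Two children with different chains have different times, and the one with the smaller exponent dominates. Two children with the same chain have the same $k$ and $\mu$ but different $\rho$. This proves (\ref{eq:diff}). We shrink $U_\tau$ so that each $o(1)$ in (\ref{eq:diff}) has modulus less than $1/2$. The values $s_\fa(q)$ are then pairwise distinct.

Let $\fa$ have type $\Gamma$, and take $\sigma$ from Proposition \ref{prop:series}. By (\ref{eq:mark}),
$$\sigma^l=l^le^{-s_\fa(q)},\qquad\sigma^m=c_C(m)\prod_i(\rho_iq^{\mu_i})^{\beta_i(m)}=q^m\quad(m\in L'_\Gamma).$$
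By (\ref{eq:horn}), the hypersurface $s=s_\fa(q)$ lies in $\nabla_\Gamma$. So $\nabla_\Gamma$ has codimension one and $s_\fa(q)$ is a root of $H_\Gamma$. The number $N_\Gamma$ of nodes of type $\Gamma$ is therefore at most $n_{\Gamma,F}$. On the other hand, Proposition \ref{prop:mmp} and (\ref{eq:hk}) give
$$\sum_\Gamma N_\Gamma\cdot\rk K_0(D_\Gamma)=\rk K_0(Z_F)=\sum_\Gamma n_{\Gamma,F}\cdot\rk K_0(D_\Gamma).$$
All the ranks are positive. Hence $N_\Gamma=n_{\Gamma,F}$, and we have found all the roots.
\end{proof}

\begin{corollary}\label{cor:rank}
Let $\psi$ be an integral interior point of $\tau$, and let $q=ct^\psi$ with $c\in T$. Let $\fc$ be a node with chain $C$, and let $\theta\geq\theta_C$. Let $n_\Gamma(\fc,\theta)$ be the number of Puiseux roots $s$ of $H_\Gamma$ with $\ord_t(s-s_\fc)>\theta$. Then $D^b(Z_C(\theta))$ decomposes into $n_\Gamma(\fc,\theta)$ copies of each $D_\Gamma$. In particular,
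$$\rk K_0(Z_C(\theta))=\sum_\Gamma n_\Gamma(\fc,\theta)\cdot\rk K_0(D_\Gamma).$$
\end{corollary}

\begin{proof}
For small $t$ we have $q\in U_\tau$. By (\ref{eq:diff}), $\ord_t(s_\fa-s_\fc)>\theta$ exactly when $\fa\in K(\fc,\theta)$. Apply Proposition \ref{prop:mmp}.
\end{proof}

Every disc $\{\ord_t(s-s_\fa)>\theta\}$ with $\theta\geq0$ occurs here: take for $\fc$ the last node on the path to $\fa$ whose time is at most $\theta$. In the next statement $\psi$ need not be generic.

\begin{corollary}\label{cor:slice}
Let $\psi$ be any integral point of $W^\circ$, let $\tau$ be a sector containing it, and let $c\in T$ be general. The plane curve germs $Y_\Gamma=\{H_\Gamma(s,ct^\psi)=0\}$ are reduced and have no common branch. The embedded topological type of their union depends only on $\psi$ and on the images of the $v_j$, $j\notin I$, in $N/\ZZ I$. For $\Gamma\neq\Gamma'$,
$$Y_\Gamma\cdot Y_{\Gamma'}=\sum_{\fa\text{ of type }\Gamma}\ \sum_{\fb\text{ of type }\Gamma'}\psi(\mu_{\fa\fb}).$$
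If $n_{\Gamma,F}>0$, the Milnor number of $Y_\Gamma$ is $1-n_{\Gamma,F}+\sum\psi(\mu_{\fa\fb})$, where the sum is over ordered pairs of different nodes of type $\Gamma$.
\end{corollary}

\begin{proof}
The germs form an algebraic family, so their type is constant for $c$ in a Zariski dense open set \cite{Var}. This set meets $U_\tau$, and we may take $c\in U_\tau$. Then $ct^\psi\in U_\tau$ for $0<|t|\leq1$. The Puiseux roots are the $s_\fa(ct^\psi)$, and their orders of contact are the $\psi(\mu_{\fa\fb})$. The monodromy around $t=0$ multiplies $\rho_i$ by $\exp(2\pi\sqrt{-1}\,\psi(\mu_i))$, and its orbits are the branches. These data give the characteristic exponents and the intersection numbers of the branches, hence the topological type \cite{Wall}. The Milnor number is $Y_\Gamma\cdot\{\partial_sH_\Gamma=0\}-n_{\Gamma,F}+1$, by Teissier's formula.

Chains and exponents involve only the lattice $L/\ZZ l$ and the weights $w_j$ with $j\notin I$. The remaining data enter (\ref{eq:mark}) through the character $m\mapsto l^m$ of $L'$. We remove it by extending it to $L'\otimes\QQ$ and replacing $\rho_i$ by $l^{\mu_i}\rho_i$. This does not change the tree or the monodromy.
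\end{proof}

We now describe the germ over a full neighborhood of $o$. The projection $L'\to\ZZ^{A\setminus I}$ is injective. So we can choose a linear map $\varphi:\CC^{A\setminus I}\to\CC^I$, with matrix $(\varphi_{ij})$, such that
$$\varphi(m|_{A\setminus I})=m|_I\quad(m\in L'),\qquad\sum_{i\in I}\varphi_i(\zeta)=-\sum_{j\notin I}\zeta_j .$$
For $\zeta$ in a small ball put
$$\varepsilon_i=\log\big(1+\varphi_i(\zeta)/l_i\big),\qquad z_j=\zeta_j\exp\sum_{i\in I}\varphi_{ij}\varepsilon_i,\qquad\Omega=-\sum_{i\in I}l_i\varepsilon_i .$$
The $z_j$ are coordinates on the ball, and expansion to second order gives
\begin{equation}\label{eq:omega}
\Omega=\sum_{j\notin I}z_j-\frac12\sum_{i\in I}\frac{\varphi_i(z)^2}{l_i}+O(|z|^3).
\end{equation}
For a face $\Gamma\supset I$, let $M_{\Gamma,q}$ be the manifold of points $z$ of the ball that have support $\Gamma\setminus I$ and satisfy $l^m\prod_{j\in\Gamma\setminus I}z_j^{m_j}=q^m$ for all $m\in L'_\Gamma$. On $M_{Q,q}$, the linear term of $\Omega$ is the usual Landau--Ginzburg potential of $Z_F$. For faces that do not contain $I$ we have $H_\Gamma=1$.

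\begin{theorem}\label{thm:germ}
Let $\Gamma\supset I$. Near $(0,o)$, the set $\{H_\Gamma=0\}$ is the closure of the set of pairs $(s,q)$ such that $s$ is a critical value of $\Omega$ on $M_{\Gamma,q}$.
\end{theorem}

\begin{proof}
From $(l_i+\varphi_i)\,d\varepsilon_i=d\varphi_i$ we get
$$\sum_j\zeta_j\,d\log z_j=\sum_jd\zeta_j+\sum_i\varphi_i\,d\varepsilon_i=d\Omega .$$
So a point of $M_{\Gamma,q}$ is critical exactly when $(\varphi(\zeta),\zeta)\in L'_\Gamma\otimes\CC$. In that case put $\sigma=(l+\varphi(\zeta),\zeta)$. The equations of $M_{\Gamma,q}$ become $\sigma^m=q^m$, and $\sigma^l=l^le^{-\Omega}$. By (\ref{eq:horn}), the pair $(\Omega,q)$ lies on $\nabla_\Gamma$. The critical pairs $(\zeta,q)$ form an open part $\Xi$ of an algebraic set of pure dimension $\dim T$. Its closure $\overline\Xi$ in the product of the ball and $\overline T$ is analytic.

We claim that $\zeta\to0$ along any sequence in $\Xi$ with $q\to o$. If not, we may assume that $\zeta$ has a non-zero limit. Let $B$ be the union of $I$ and the support of this limit. As linear forms on $L'_\Gamma$,
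$$-\log|q|=\sum_{j\in\Gamma\setminus B}(-\log|\sigma_j|)\,w_j+O(1).$$
Since $\Gamma$ is a face, the weights $w_j$, $j\notin\Gamma$, generate $\Lambda_{\Gamma,\RR}$ as a cone. So $-\log|q|$ stays within a bounded distance of the cone of the $w_j$ with $j\notin B$. These weights vanish on the non-zero limit of $\sigma-l$. Their cone thus has positive codimension in $\Lambda_{I,\RR}$, and it misses $W^\circ$. But $q\to o$ means that the distance from $-\log|q|$ to the complement of $W^\circ$ tends to infinity. This contradiction proves the claim.

Hence $\overline\Xi$ is proper over a neighborhood of $o$. Its fibers are compact analytic subsets of a ball, so they are finite. Its image under $(\Omega,q)$ is therefore closed and analytic, of pure codimension one or empty. So the image is a union of components of $\{H_\Gamma=0\}$. By Proposition \ref{prop:series}, it contains the graphs of all $s_\fa$ of type $\Gamma$. As $\overline T$ is normal, every component of the germ $\{H_\Gamma=0\}$ covers a neighborhood of $o$. By Theorem \ref{thm:main}, it then contains a point of one of these graphs, and no other component passes through that point. So every component occurs.
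\end{proof}

\section{Braids and semiorthogonal decompositions}\label{sec:braid}

Let $P\subset\CC$ be finite. A \emph{cut} is a properly embedded ray which starts at a point of $P$ and is eventually horizontal and directed to the right. A \emph{cut system} is an isotopy class of families of disjoint cuts, one from each point of $P$. We list the cuts from top to bottom at infinity. The complement of all cuts but one is simply connected. So the remaining cut can be moved to any other place in the list in exactly one way, keeping the others fixed.

The $i$-th Hurwitz move takes the $(i+1)$-st cut to the $i$-th place. It is classical that the pairs formed by a set $P$ and a cut system make up the universal cover of the configuration space, and that the Hurwitz moves are the standard generators of its deck group, the braid group. This group also acts on semiorthogonal decompositions \cite{BK}. Its $i$-th generator replaces $\cA_i,\cA_{i+1}$ by $\LL_{\cA_i}\cA_{i+1},\cA_i$.

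\begin{definition}
A \emph{decomposition over $P$} of a category is a map from the cut systems of $P$ to its semiorthogonal decompositions with $|P|$ components, which commutes with the braid group.
\end{definition}

Such a map is determined by its value on one cut system, and this value is arbitrary. Up to equivalence, the component at a point of $P$ does not depend on the cut system. When $P$ moves, cut systems are transported, and so are decompositions over $P$. Transport along a loop is mutation by the corresponding braid.

Let $P(b)$, $b\in\Lambda_{B,\RR}$, be a continuous $\Lambda_B$-periodic family of sets of constant cardinality. An \emph{equivariant decomposition} of $D^b(Z(B,\xi))$ over this family consists of decompositions $\cS(b)$ over $P(b)$ which are preserved by transport and satisfy
$$\cS(b+\chi)=\cS(b)\otimes\cO(\chi)\qquad(\chi\in\Lambda_B).$$

We need the cabling of cut systems. Let $P$ be a union of possibly empty sets $P_\nu$ lying in disjoint round discs. Let $\delta$ be a cut system for the centers, and let $\gamma_\nu$ be one for $P_\nu$. They define a cut system $\delta[\gamma_\nu]$ for $P$ as follows. If $\delta$ consists of horizontal rays and the discs are very small, draw each $\gamma_\nu$ in a thin horizontal strip. In general, transport from this position, moving the discs by translations and positive dilations only. This is well defined because the universal cover is simply connected.

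Moving one cut of $\delta$ up the list moves the corresponding block of cuts past other blocks, and leaves the $\gamma_\nu$ unchanged. The associated mutation applies $\LL_\cA$ to each component of the moved block, where $\cA$ is generated by the blocks that are passed.

\medskip

Return to the setting of Section \ref{sec:wall}. Put $\beta=\kappa_B-\kappa_{B'}$ and $\ee(\alpha)=\exp(2\pi\sqrt{-1}\,\alpha)$. Fix $b_*\in\Lambda_{B,\RR}$ and $R>0$. For $b\in\Lambda_{B,\RR}$ and $\chi\in\Lambda_B$, define $\alpha_\chi\in\RR$ and $b'_\chi\in\Lambda_{B',\RR}$ by
\begin{equation}\label{eq:split}
b-b_*-\chi=\alpha_\chi\beta+b'_\chi .
\end{equation}
Let $P_-$ and $P'$ be periodic families on $\Lambda_{B,\RR}$ and $\Lambda_{B',\RR}$. Assume that they lie in a disc about $0$ whose translates by $0$ and by the $k$ points $R\,\ee(j/k)$ are disjoint. Put
\begin{equation}\label{eq:glue}
P_+(b)=P_-(b)\ \cup\ \bigcup_\chi\big(R\,\ee(\alpha_\chi)+P'(b'_\chi)\big).
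\end{equation}
The set indexed by $\chi$ depends only on the class of $\chi$ in $\Lambda_B/(\Lambda_{B'}+\ZZ\beta)\cong\ZZ/k$.

\begin{proposition}\label{prop:glue}
Equivariant decompositions $\cS_-$ of $D^b(Z_-)$ over $P_-$ and $\cS'$ of $D^b(Z')$ over $P'$ induce an equivariant decomposition of $D^b(Z_+)$ over $P_+$. The components at corresponding points are equivalent.
\end{proposition}

\begin{proof}
For $\alpha\in\RR$ consider the set formed by $0$ and the points $R\,\ee(\alpha+j/k)$, $0\leq j<k$. For $0<\alpha<1/k$ define a cut system $\delta(\alpha)$ as follows. The central cut is the positive real axis. The $j$-th cut goes radially outwards to a circle whose radius increases with $j$. It follows this circle clockwise until it is just above the positive real axis, and then leaves to the right. The order of the cuts is $k-1,\dots,0$, followed by the central one. Extend $\delta(\alpha)$ to all real $\alpha$ by transport.

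Fix $w\in\ZZ$ and choose $\chi_j\in\Lambda_B$ with $\chi_j(\lambda)=w-j$. Put $\alpha=\alpha_{\chi_0}$, so that $\alpha_{\chi_j}=\alpha+j/k$. We define a decomposition $\cS^w(b)$ over $P_+(b)$ by its value on $\delta(\alpha)[\gamma_{k-1},\dots,\gamma_0,\gamma_-]$. This value is the following refinement of (\ref{eq:sod}):
\begin{itemize}
\item $\cC_{w-j}$ is decomposed by the image under $\Phi_{\chi_j}$ of $\cS'(b'_{\chi_j})(\gamma_j)$;
\item $\cG_w\cong D^b(Z_-)$ is decomposed by $\cS_-(b)(\gamma_-)$.
\end{itemize}
The result does not depend on the $\gamma$'s, since $\cS'$ and $\cS_-$ commute with braids. Adding $\chi'\in\Lambda_{B'}$ to $\chi_j$ composes $\Phi_{\chi_j}$ with $\otimes\,\cO(\chi')$ and subtracts $\chi'$ from $b'_{\chi_j}$. So the result does not depend on the $\chi_j$ either. By construction, $\cS^w$ is preserved by transport and
$$\cS^{w+\chi(\lambda)}(b+\chi)=\cS^w(b)\otimes\cO(\chi).$$
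It remains to prove that $\cS^w=\cS^{w-1}$.

The decomposition $\cS^{w-1}$ is defined by means of $\delta(\alpha+1/k)$. This system is obtained from $\delta(\alpha)$ in two steps. First move the central cut up past the cut $j=0$. Then move the cut $j=0$ from the last place to the first. By continuity it is enough to check this for $\alpha$ slightly negative. The point $j=0$ is then just below the real axis, and the central cut of $\delta(\alpha)$ passes under it. The first step restores the positive real axis. The second sends the cut $j=0$ clockwise around all the others. This is $\delta(\alpha+1/k)$.

The two steps turn (\ref{eq:sod}) into
$$\langle\LL_\cA\cC_w,\ \cC_{w-k+1},\dots,\cC_{w-1},\ \LL_{\cC_w}\cG_w\rangle,\qquad\cA=\cC_w^\perp .$$
By Lemma \ref{lem:serre}, each component $\Phi_{\chi_0}(\cB)$ of $\cC_w$ becomes
$$\Phi_{\chi_0}\big(\cB\otimes\cO(\kappa_{B'})\big)\otimes\cO(-\kappa_B)=\Phi_{\chi_0-\beta}(\cB).$$
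Now $(\chi_0-\beta)(\lambda)=w-k$, and $b'_{\chi_0-\beta}=b'_{\chi_0}$ by (\ref{eq:split}). So the first block is $\cC_{w-k}$, refined as in $\cS^{w-1}$.

The middle blocks have not changed. Comparison with (\ref{eq:sod}) for $w-1$ now gives $\LL_{\cC_w}\cG_w=\cG_{w-1}$. The categories $\cC_w$, $\cG_w$ and $\cG_{w-1}$ all lie in $\cG_{[w-k+1,w+\eta]}\cong D^b(Z_+)$, so the mutation triangles can be formed there. Since $\cC_w$ restricts to zero on $Z_-$, this mutation commutes with restriction to $Z_-$. Hence the last block is also refined as in $\cS^{w-1}$.
\end{proof}

For $q\in U_\tau$, let $P(q)$ be the set of roots of $\prod_\Gamma H_\Gamma(s,q)$. By Theorem \ref{thm:main}, its cardinality is constant.

\begin{theorem}\label{thm:braid}
For every edge $F$, sector $\tau$ and $q\in U_\tau$, there is a decomposition $\cS$ of $D^b(Z_F)$ over $P(q)$ with the following properties.

$1)$ The component at a root of $H_\Gamma$ is equivalent to $D_\Gamma$.

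$2)$ Transport along $\chi\in\pi_1(U_\tau)=\Lambda_I$ takes $\cS$ to $\cS\otimes\cO(\chi)$.

$3)$ For a suitable cut system, the roots in each cluster $K(\fc,\theta)$ are consecutive, and their components generate a copy of $D^b(Z_C(\theta))$.
\end{theorem}

\begin{proof}
Fix a small $t>0$. The torus $q^m=t^{\psi(m)}\ee(b(m))$, $b\in\Lambda_{I,\RR}$, is a deformation retract of $U_\tau$. We need an equivariant decomposition over the resulting family of roots.

In (\ref{eq:epi}), deform each $g_{C_i}$ linearly to $1$. The proof of (\ref{eq:diff}) applies uniformly during the deformation, so for small $t$ the points remain distinct. This is an isotopy of periodic families. We may therefore replace $s_\fa$ by
$$\sum_iR_i\,\ee(\alpha_i),\qquad R_i=k_i|\rho_i|\,t^{\psi(\mu_i)},\qquad\ee(\alpha_i)=\frac{\rho_i}{|\rho_i|}\,\ee(b(\mu_i)).$$
By (\ref{eq:mark}), the $R_i$ depend only on the chain. Let $b_i$ be half the sum of the $w_j$ with $j\in B_i\setminus B_{i-1}$ and $\lambda_{i,j}<0$, regarded as a form on $L'$. The sign of $c_C(m)$ is $\ee(\sum_{i\geq0}b_i(m))$. Taking arguments in (\ref{eq:mark}), we find the only condition on the $\alpha_i$: the form $b-b_0-\sum_{i\geq1}(b_i+\alpha_i\beta_i)$ is integral on $L'_{B_r}$. The shift $b_0$ is common to all chains, and we absorb it into $b$.

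More generally, let $C$ be an increasing chain of length $r$, let $\theta\geq\theta_C$, and let $b\in\Lambda_{B_r,\RR}$. Consider the increasing chains $B_0\prec\dots\prec B_{r'}$ which begin with $C$, end at a face, and have $r'=r$ or $\psi(\mu_{r+1})>\theta$. Let $P_{C,\theta}(b)$ be the set of all sums $\sum_{r<i\leq r'}R_i\ee(\alpha_i)$ for these chains, subject to
\begin{equation}\label{eq:angles}
b-\sum_{r<i\leq r'}(b_i+\alpha_i\beta_i)\ \in\ \Lambda_{B_r}+\Lambda_{B_{r'},\RR}.
\end{equation}
Our family is the case $r=0$, $\theta=0$. We construct an equivariant decomposition of $D^b(Z_C(\theta))$ over $P_{C,\theta}$ by the induction of Proposition \ref{prop:mmp}.

For $\theta\gg0$, either the set is $\{0\}$ and the category is $D_\Gamma$, or the set is empty and the category is zero. There is nothing to prove. Let $\theta$ decrease through the time $\theta_{C'}$ of a one-step extension $C'$. The new points come from the chains that begin with $C'$. If $Z_{C'}(\theta_{C'})$ is empty, there are none, by Proposition \ref{prop:mmp}, and the stack does not change.

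Otherwise use (\ref{eq:split}) with $\beta=\beta_{r+1}$ and $b_*=b_{r+1}$. Evaluating (\ref{eq:angles}) on $\lambda_{r+1}$ shows that $\alpha_{r+1}=\alpha_\chi$ for some $\chi$. Given this, (\ref{eq:angles}) is equivalent to
$$b'_\chi-\sum_{r+1<i\leq r'}(b_i+\alpha_i\beta_i)\ \in\ \Lambda_{B_{r+1}}+\Lambda_{B_{r'},\RR}.$$
So the enlarged family has the form (\ref{eq:glue}), with $R=R_{r+1}$, $P_-=P_{C,\theta_{C'}}$ and $P'=P_{C',\theta_{C'}}$. Every radius occurring in $P_-$ or $P'$ has order greater than $\theta_{C'}$ in $t$. The discs are therefore disjoint for small $t$, and Proposition \ref{prop:glue} applies. This proves $1)$ and $2)$. The cut system obtained by iterated cabling satisfies $3)$.
\end{proof}

\section{Applications}

\begin{example}
We check the formulas on the canonical bundle of the Hirzebruch surface ${\mathbb F}_2$, in the notation of \cite[\S4]{HK}. Take $l=(0,1,-2,1,0)$ and $\lambda=(2,0,-1,0,-1)$, and the wall on which $\psi(\lambda)>0$. Then $Z_F=[\CC/\ZZ_2]$. The circuit is a face, so the root of the tree gives the branch $s=0$. There is one other node, of type $Q$, with $k_1=1$ and $c_C(\lambda)=2$. Formula (\ref{eq:epi}) predicts the branch $s=q/2+\cdots$, where $q=a^\lambda$. Indeed, $\Delta_Q$ is a monomial times $(q-4)^2-16e^{-s}$. On the opposite wall this chain is not increasing, and $n_{Q,F}=0$.
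\end{example}

\begin{example}
Let $X$ be the canonical bundle of $\PP^1\times{\mathbb F}_1$, and let $F$ correspond to the contraction of the first factor. Then $Z_F={\mathbb F}_1$ and $n_{Q,F}=4$. The relations among the rays of ${\mathbb F}_1$ are spanned by $f=(1,1,0,0)$ and $e=(0,-1,1,1)$. There are three chains of type $Q$:
$$\begin{array}{c|c|c|c}
(k_1,k_2)&\mu_1&\mu_2&\text{increasing when}\\ \hline
(2,2)&f/2&f/4+e/2&\psi(f)<2\psi(e)\\
(1,1)&e&f-e&\psi(f)>2\psi(e)\\
(3,1)&(f+e)/3&(2f-e)/3&\psi(f)>2\psi(e)
\end{array}$$
For $(\psi(f),\psi(e))=(3,2)$, the program uses the ruling. The slice is one branch with characteristic exponents $3/2$ and $7/4$. Its Milnor number is $16$, and its link is the $(2,13)$ cable of the trefoil. For $(\psi(f),\psi(e))=(3,1)$, the program blows down to $\PP^2$. The slice is the union of a branch of type $s^3=t^4$ and a transversal line, with Milnor number $11$. In both cases the braid acts on an exceptional collection of length four, up to shifts, as $\otimes\,\cO(\psi)$. Equality (\ref{eq:hk}) does not distinguish the two.
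\end{example}

\begin{example}\label{ex:sharp}
We show that Corollary \ref{cor:slice} does not extend from slices to the full germ. Let $g_1,g_2,g_3\in\ZZ_{\geq0}^4$ have sum $(2,2,2,2)$. Let $L\subset\ZZ^3\oplus(\ZZ^2)^4$ be spanned by $l=(1,1,-2;0)$ and $m_1,\dots,m_4$. Here $m_\nu$ has entries $(-g_{1\nu},-g_{2\nu},-g_{3\nu})$ in $\ZZ^3$, entries $(1,1)$ in the $\nu$-th copy of $\ZZ^2$, and zeros elsewhere. Let $A$ be the image of the standard basis in $\ZZ^{11}/L$.

The first three points form a circuit $I$, and their weights are non-positive on each $m_\nu$. So a cone of weights that meets the orthant $\{\psi(l)=0,\ \psi(m_\nu)>0\}$ involves a weight from each pair, and contains the whole orthant. The closed orthant is therefore a wall $W$, and $Z_F=(\PP^1)^4$. Neither $W$ nor the configuration in $N/\ZZ I$ depends on the $g_i$. The only face containing $I$ is $Q$.

Apply Theorem \ref{thm:germ}, with $L'$ spanned by the $m_\nu$ and $\varphi$ symmetric in each pair. At a critical point, the two coordinates of the $\nu$-th pair have a common value $y_\nu$, and $y_\nu^2$ is a constant multiple of $q^{m_\nu}$. So, off the toric boundary, the discriminant consists locally of sixteen smooth sheets $s=S(\pm y_1,\dots,\pm y_4)$. By (\ref{eq:omega}), with the $g_i$ viewed as linear forms,
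$$S(y)=2\sum_\nu y_\nu-\tfrac12g_1(y)^2-\tfrac12g_2(y)^2+\tfrac14g_3(y)^2+O(|y|^3).$$
Let $\Sigma$ be the set of points off the boundary that lie on at least four sheets.

First take $g_1=g_2=0$. Then $S$ is a symmetric function. The four sheets with signs $(\epsilon,-\epsilon,\epsilon',-\epsilon')$ meet over $y_1=y_2$, $y_3=y_4$. So $\dim\Sigma\geq2$ in every neighborhood of $(0,o)$.

Next take $g_1=(2,1,0,0)$ and $g_2=(0,0,0,1)$, so that $d=g_1-g_2$ has distinct entries. We claim that $\dim\Sigma\leq1$ near $(0,o)$. Four sheets with affinely independent sign vectors meet transversally, in a curve. Four affinely dependent vertices of a cube form a rectangle. After a change of signs, their sheets are given by $S(y)$, $S(y^J)$, $S(y^{J'})$ and $S(y^{J\cup J'})$. Here $J,J'$ are disjoint and non-empty, and $y^J$ is $y$ with the signs in $J$ reversed.

If $J=\{\nu\}$, then $S(y)-S(y^J)$ is a unit times $y_\nu$, and the sheets meet only on the boundary. The same holds for $J'$. Otherwise, after renumbering, $J=\{1,2\}$ and $J'=\{3,4\}$. Three of the sheets then meet in a smooth surface with tangent plane $y_1+y_2=y_3+y_4=0$. On this surface,
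$$S(y)-S(y^J)-S(y^{J'})+S(-y)=-2(d_1-d_2)(d_3-d_4)\,y_1y_3+O(|y|^3).$$
This function is not identically zero, so the fourth sheet cuts out a curve. The claim follows.

The number of local irreducible components of a hypersurface is the rank of its top local homology group. Hence no homeomorphism germ of $(\CC\times\overline T,(0,o))$ that preserves the toric boundary takes one of the two discriminants to the other.
\end{example}

\section{Final comments and open questions}

When $L$ has rank two, the single region $U_\tau$ is a full punctured neighborhood of $o$, and Theorem \ref{thm:braid} accounts for the whole local braid monodromy. In higher rank, roots can collide outside the regions $U_\tau$. It is natural to expect that the decomposition $\cS$ is unchanged by transport around these collisions, and that the decompositions of different sectors are transported to one another. We have not proved this. Example \ref{ex:sharp} shows that the pattern of collisions depends on more than $Z_F$.

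\medskip

By \cite{HLS}, the restrictions of the wall monodromy functor to the components of $\cS$ are spherical, and their twists factor the wall monodromy. Theorem \ref{thm:braid} provides such a factorization for every cut system, compatibly with the braids of the discriminant. Over the regions $U_\tau$, this is a categorified braid factorization of the kind asked for in \cite{HK}.

\end{document}
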